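\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\later}{\rhd}
\newcommand{\iimp}{\twoheadrightarrow}
\newcommand{\forces}{\Vdash}
\newcommand{\seq}{\vdash}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\KML}{\mathrm{KM}_{lin}}
\newcommand{\SKM}{\mathrm{SKM}}
\newcommand{\SKML}{\mathrm{SKM}_{lin}}
\newcommand{\trees}{\mathcal{S}}
\newcommand{\step}{\textup{\textsc{step}}}
\newcommand{\rl}[3]{{\scriptstyle #1}\;\dfrac{#2}{#3}}

\begin{document}
\pagestyle{plain}
\title{Truth Tables in the Topos of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The propositional logic of Nakano's ``later'' modality in the topos of trees
is known as $\KML$. Clouston and Gor\'e gave a cut-free sequent calculus for
it, and proved that the calculus is sound and complete, that backward proof
search terminates without backtracking, and that validity is coNP-complete.
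We give a simpler proof of these results for the same calculus. We treat modal
formulae as propositional letters and describe the rules by truth tables. This
one calculation shows that antecedents grow along every branch, so that search
terminates and a failed branch is already a small countermodel. The same
lemmas also cover the calculus for the non-linear logic $\KM$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A definition by \emph{guarded recursion}~\cite{Coquand} may mention itself
only after producing some output, as in the stream equation
$\mathit{ones}=1:\mathit{ones}$. Nakano~\cite{Nakano} moved this discipline
from syntax into types by means of a modality $\later$, now read as
\emph{later}, and a fixed-point operator whose type is the strong L\"ob axiom
\[
  (\later\tau\to\tau)\to\tau .
\]
The same modality organises step-indexed reasoning about
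programs~\cite{Appel}, and Birkedal et al~\cite{Birkedal} gave both uses a
common model, the \emph{topos of trees} $\trees$.

Clouston and Gor\'e~\cite{CG} identified the propositional logic of $\trees$
as $\KML$, the logic of linear converse-well-founded Kripke frames. Without
linearity one obtains the Kuznetsov-Muravitsky logic $\KM$~\cite{Muravitsky}.
Their main theorem is that a cut-free calculus $\SKML$ is sound and complete
for $\KML$, with a backward proof search that terminates and never backtracks.
They deduce that countermodels of linear size suffice and that validity is
coNP-complete. They also give a calculus $\SKM$ for $\KM$, in which search
terminates but must backtrack.

To our knowledge theirs is the only proof of these results for these calculi.
Beyond soundness it has three main parts. Termination is shown by tracing
certain formulae, the `eventualities', through the rules. Completeness of
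$\SKML$ rests on the invertibility of its modal rule, which is shown by taking
a generated submodel, attaching a new root, and checking that the old worlds
keep their theories. The modal rules of $\SKM$ are not invertible, so its
completeness needs a separate induction that glues families of models together.

Our contribution is a proof of the same results, for the same calculi, in
which these three parts are replaced by two short consequences of one
truth-table calculation. The calculi split $\varphi\to\psi$ into a classical
implication and an `irreflexive implication' $\varphi\iimp\psi$. In~\cite{CG}
this splitting is used as a fact about worlds of Kripke models. We observe
that the rules respect it under \emph{every} assignment of truth values to the
atoms and modal formulae, whether or not the assignment comes from a world
(Lem.~\ref{lem:tables}).

The extra generality pays because the antecedent of a fully decomposed sequent
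is itself such an assignment. Applied to antecedents, the calculation shows
that they grow strictly along a branch (Lem.~\ref{lem:growth}). This single
fact gives termination, bounds the size of countermodels, and shows that the
sequents of a failed search form a Kripke model. Applied to the worlds of that
model, the calculation shows that each of them refutes itself
(Lem.~\ref{lem:model}). Thus no formula is traced through a derivation,
completeness needs no operations on models, and the invertibility of the modal
rule becomes a corollary. Each lemma serves both logics at once. We assume no
result of~\cite{CG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Topos of Trees as a Kripke Frame}\label{sec:frames}

Formulae are built from atoms $p$ by the grammar
\[
  \varphi ::= p \mid \top \mid \bot \mid \varphi\land\varphi \mid
  \varphi\lor\varphi \mid \varphi\to\varphi \mid \varphi\iimp\varphi \mid
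  \later\varphi .
\]
A formula is \emph{modal} if its main connective is $\later$ or $\iimp$, and
is a \emph{letter} if it is an atom or is modal. Each modal formula $g$ has a
\emph{body} $g^\circ$:
\[
  (\later\varphi)^\circ=\varphi,
  \qquad\qquad
  (\varphi\iimp\psi)^\circ=\varphi\to\psi .
\]
For a set $G$ of modal formulae we put $G^\circ=\{g^\circ\mid g\in G\}$.

\begin{definition}
A \emph{$\KM$-model} $\langle W,R,\vartheta\rangle$ has a non-empty set $W$ of
worlds, a transitive relation $R$ on $W$ with no infinite chain
$w_1Rw_2Rw_3\cdots$, and for each atom $p$ a set $\vartheta(p)\subseteq W$
that is \emph{persistent}: $w\in\vartheta(p)$ and $wRv$ imply
$v\in\vartheta(p)$. It is a \emph{$\KML$-model}, or \emph{linear}, if any two
distinct worlds are related by $R$ in one direction or the other.
\end{definition}

We call $v$ a \emph{successor} of $w$ whenever $wRv$, and write $R^=$ for the
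reflexive closure of $R$. An atom $p$ is true at the worlds in $\vartheta(p)$,
the connectives $\top,\bot,\land,\lor$ are evaluated classically at each
world, and
\[
\begin{array}{l@{\quad\mbox{iff}\quad}l}
  w\forces\varphi\to\psi &
    \mbox{$v\forces\varphi$ implies $v\forces\psi$, for all $v$ with $wR^=v$;}\\
  w\forces\varphi\iimp\psi &
    \mbox{$v\forces\varphi$ implies $v\forces\psi$, for all $v$ with $wRv$;}\\
  w\forces\later\varphi &
    \mbox{$v\forces\varphi$, for all $v$ with $wRv$.}
\end{array}
\]
We use three immediate facts. The first is \emph{monotonicity}: a formula true
at $w$ is true at every successor of $w$. This holds for atoms by persistence
and for $\to,\iimp,\later$ by transitivity, and it passes through $\land$ and
$\lor$. The others are
\begin{align}
  w\forces g
    &\quad\mbox{iff}\quad
    \mbox{$v\forces g^\circ$ for every successor $v$ of $w$ \quad ($g$ modal),}
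    \label{eq:body}\\
  w\forces\varphi\to\psi
    &\quad\mbox{iff}\quad
    \mbox{$w\forces\varphi\iimp\psi$, and $w\not\forces\varphi$ or $w\forces\psi$.}
    \label{eq:split}
\end{align}
Here \eqref{eq:body} holds because $R$ followed by $R^=$ is $R$, and
\eqref{eq:split} because $R^=$ is the union of $R$ and the identity.

The topos $\trees$ consists of the presheaves on the ordered set of positive
integers. Its truth values are the downward closed sets of positive integers,
and its forcing clauses are those above for the linear frame
$\langle\{1,2,\ldots\},>\rangle$~\cite{Birkedal,CG}. So, as in~\cite{CG},
\emph{validity in $\trees$} means validity in all models on this frame. That
it agrees with $\KML$-validity will be part of Cor.~\ref{cor:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Sequent Calculus $\SKML$ and its Truth Tables}\label{sec:calculus}

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of formulae, its
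\emph{antecedent} and \emph{succedent}. Fig.~\ref{fig:rules} lists three
\emph{axioms}, six \emph{static rules}, and a scheme of modal rules $\step_E$.
Read backwards, a static rule removes its principal formula. A \emph{proof} is
a finite tree of rule instances whose leaves are axioms.

A sequent is \emph{saturated} if it is not an axiom and no static rule applies
to it. That is, it contains only letters and constants, its two sides are
disjoint, $\bot$ is not on the left, and $\top$ is not on the right.

\begin{figure}[t]
\small
\[
\begin{array}{c}
  \rl{\top\mathrm{R}}{}{\Gamma\seq\top,\Delta}
  \qquad\quad
  \rl{\mathrm{id}}{}{\Gamma,\varphi\seq\varphi,\Delta}
  \qquad\quad
  \rl{\bot\mathrm{L}}{}{\Gamma,\bot\seq\Delta}
\\[14pt]
  \rl{\lor\mathrm{L}}{\Gamma,\varphi\seq\Delta\quad\Gamma,\psi\seq\Delta}
     {\Gamma,\varphi\lor\psi\seq\Delta}
  \qquad\quad
  \rl{\lor\mathrm{R}}{\Gamma\seq\varphi,\psi,\Delta}
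     {\Gamma\seq\varphi\lor\psi,\Delta}
\\[14pt]
  \rl{\land\mathrm{L}}{\Gamma,\varphi,\psi\seq\Delta}
     {\Gamma,\varphi\land\psi\seq\Delta}
  \qquad\quad
  \rl{\land\mathrm{R}}{\Gamma\seq\varphi,\Delta\quad\Gamma\seq\psi,\Delta}
     {\Gamma\seq\varphi\land\psi,\Delta}
\\[14pt]
  \rl{\to\mathrm{L}}
     {\Gamma,\varphi\iimp\psi\seq\varphi,\Delta\quad
      \Gamma,\varphi\iimp\psi,\psi\seq\Delta}
     {\Gamma,\varphi\to\psi\seq\Delta}
  \quad
  \rl{\to\mathrm{R}}
     {\Gamma,\varphi\seq\psi,\Delta\quad\Gamma\seq\varphi\iimp\psi,\Delta}
     {\Gamma\seq\varphi\to\psi,\Delta}
\\[16pt]
  \step_E\;\dfrac{P_d\mbox{ for each }d\in E}{\Gamma\seq\Delta}
  \qquad
  P_d=\left\{
  \begin{array}{l@{\quad}l}
    \Gamma^+,d\seq E^\circ & \mbox{if }d=\later\varphi\\[2pt]
    \Gamma^+,d,\varphi\seq\psi,(E\setminus\{d\})^\circ
      & \mbox{if }d=\varphi\iimp\psi
  \end{array}\right.
\end{array}
\]
In $\step_E$ the conclusion must be saturated, and $E$ is a non-empty set of
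modal formulae of $\Delta$. We write $G$ for the set of modal formulae of
$\Gamma$. The set $\Gamma^+$ is obtained from $\Gamma$ by deleting the
formulae with main connective $\iimp$ and then adding $G^\circ$.
\caption{Rules of $\SKML$ and $\SKM$}\label{fig:rules}
\end{figure}

The calculus $\SKML$ allows $\step_E$ when $E$ is the set of \emph{all} modal
formulae of $\Delta$. The calculus $\SKM$ allows it when $E$ is a
\emph{singleton}. These are exactly the calculi of~\cite[Figs.~1 and~4]{CG}.
There $\Gamma^+$ is written
$\Sigma_l,\Theta,\Theta^{\later},\Gamma^{\to}$, condition C0 says that $E$ is
non-empty, and conditions C1 and C2 say that the conclusion is saturated.

\begin{definition}
An \emph{assignment} is an arbitrary set $X$ of letters. Under $X$, a letter
is true iff it belongs to $X$; the connectives $\top,\bot,\land,\lor$ are
classical; and $\varphi\to\psi$ is true iff the letter $\varphi\iimp\psi$ is
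true and either $\varphi$ is false or $\psi$ is true.
\end{definition}

By \eqref{eq:split} and induction on formulae, a world makes true the same
formulae as the assignment consisting of the letters true there. So
\emph{every world may be regarded as an assignment}. We call a set of formulae
true if all its members are true, and false if all its members are false. An
assignment or world \textbf{refutes} $\Gamma\seq\Delta$ if it makes $\Gamma$
true and $\Delta$ false. A sequent is \textbf{valid} in a class of models if
no world of any of them refutes it, and a formula $\varphi$ is valid if
$\seq\varphi$ is.

\begin{lemma}[Truth Tables]\label{lem:tables}
Let $X$ be any assignment.
\begin{enumerate}
\item[(a)] $X$ refutes no axiom. It refutes the conclusion of a static rule
  iff it refutes at least one of the premises.
\item[(b)] $X$ refutes the premise $P_d$ of $\step_E$ iff it makes $\Gamma$,
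  $G^\circ$ and $d$ true, and makes $E^\circ$ false.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The axioms and the rules for $\land$ and $\lor$ are classical. The formula
$\varphi\to\psi$ is true iff either $\varphi\iimp\psi$ is true and $\varphi$
is false, or $\varphi\iimp\psi$ and $\psi$ are both true. These cases are the
premises of ${\to}\mathrm{L}$. It is false iff either $\varphi$ is true and
$\psi$ is false, or $\varphi\iimp\psi$ is false. These cases are the premises
of ${\to}\mathrm{R}$.

(b) A formula $\alpha\iimp\beta$ deleted from $\Gamma$ is true whenever its
body $\alpha\to\beta\in G^\circ$ is. So $\Gamma^+$ is true iff $\Gamma$ and
$G^\circ$ are, which settles the case $d=\later\varphi$. For
$d=\varphi\iimp\psi$, note also that when $d$ is true, $d^\circ$ is false iff
$\varphi$ is true and $\psi$ is false. \qed
\end{proof}

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
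Sequents provable in $\SKML$ are $\KML$-valid, and sequents provable in $\SKM$
are $\KM$-valid.
\end{theorem}
\begin{proof}
By Lem.~\ref{lem:tables}(a) only $\step_E$ needs attention. Suppose its
conclusion $\Gamma\seq\Delta$ is refuted in a model, and that the model is
linear or $E$ is a singleton. The set $U$ of worlds making $\Gamma$ true and
$E$ false is non-empty, so some $w\in U$ has no successor in $U$. By
\eqref{eq:body}, for each $e\in E$ there is a successor $v_e$ of $w$ where
$e^\circ$ is false. Let $v$ be the earliest of these, so that $vR^=v_e$ for
all $e\in E$. At $v$, the set $E^\circ$ is false and $\Gamma$ is true by
monotonicity, and $G^\circ$ is true by \eqref{eq:body}. As $v\notin U$, some
$d\in E$ is true at $v$. So $v$ refutes $P_d$ by Lem.~\ref{lem:tables}(b).
\qed
\end{proof}

\subsection{Termination of Backward Proof Search}

Say that a sequent \textbf{reduces to} a saturated sequent $t$ if $t$ is
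reached from it by zero or more backward static steps, each passing to one
premise. By Lem.~\ref{lem:tables}(a), whatever refutes $t$ then refutes the
original sequent. If some premise of $\step_E$ with conclusion $s$ reduces to
$t$, we call $t$ an \textbf{$E$-child}, or just a \textbf{child}, of $s$. For
saturated $s$, let $X_s$ be the set of letters in its antecedent.

\begin{lemma}[Growth]\label{lem:growth}
If $t$ is a child of $s$ then $X_s\subseteq X_t$, and $X_t\setminus X_s$
contains a modal formula.
\end{lemma}
\begin{proof}
Since $t$ is saturated, the assignment $X_t$ refutes $t$. It therefore refutes
the premise $P_d$ that reduces to $t$. By Lem.~\ref{lem:tables}(b) it makes
$d$ and the antecedent of $s$ true, so $X_s\cup\{d\}\subseteq X_t$. Finally
$d\notin X_s$, because $d$ is in the succedent of the saturated sequent $s$.
\qed
\end{proof}

From now on $s_0$ is the sequent to be decided, and $m$ is the number of
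occurrences of $\to$, $\iimp$ and $\later$ in it.

\begin{theorem}[Termination]\label{thm:term}
Apply the rules of Fig.~\ref{fig:rules} backwards from $s_0$, in any order.
Then every branch is finite and contains at most $m+1$ saturated sequents.
\end{theorem}
\begin{proof}
Each static step lowers the number of occurrences of $\land,\lor,\to$ outside
the scope of $\later$ and $\iimp$, so every run of static steps is finite.
Every formula on a branch is a subformula of $s_0$, up to exchanging $\to$ and
$\iimp$ as main connective, so at most $m$ modal formulae occur. Each
saturated sequent on the branch, after the first, is a child of the previous
one, and so has more modal formulae in its antecedent by
Lem.~\ref{lem:growth}. \qed
\end{proof}

Rules have finitely many premises, so by K\"onig's lemma the whole search is
finite.

\subsection{Cut-free Completeness from a Failed Branch}

Call a set $W$ of saturated sequents \textbf{open} if, for each $s\in W$ and
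each modal formula $d$ in the succedent of $s$, the set $W$ contains an
$E$-child of $s$ for some $E$ containing $d$.

\begin{lemma}[Countermodel]\label{lem:model}
Let $W$ be finite, non-empty and open. Let $R$ be the transitive closure of
$\{(s,t)\in W\times W\mid t\mbox{ is a child of }s\}$, and put
$\vartheta(p)=\{s\in W\mid p\in X_s\}$. Then $\langle W,R,\vartheta\rangle$ is
a $\KM$-model in which each world $s$ refutes the sequent $s$.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:growth}, $sRt$ implies $X_s\subsetneq X_t$. This gives
persistence and, as $W$ is finite, excludes infinite chains. We may therefore
take a world $s=(\Gamma\seq\Delta)$ and assume inductively that each of its
successors refutes itself. An $E$-child $t\in W$ of $s$ then refutes the
premise that reduces to it, so by Lem.~\ref{lem:tables}(b)
\[
  \mbox{$G^\circ$ is true and $E^\circ$ is false at the world $t$.}
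\]
Every successor of $s$ is such a child or a successor of one. So $G^\circ$ is
true at all of them by monotonicity, and $G$ is true at $s$ by
\eqref{eq:body}. Every modal $d\in\Delta$ lies in some such $E$ because $W$ is
open, so $d$ is false at $s$ by \eqref{eq:body}. The remaining formulae of $s$
are atoms and constants. Those in $\Gamma$ are true at $s$ and those in
$\Delta$ are false, by saturation and the definition of $\vartheta$. \qed
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Apply the rules of $\SKML$ backwards from $s_0$, in any order, for as long as
possible. If the result is not a proof then $s_0$ is refuted in a
$\KML$-model with at most $m+1$ worlds, and also in $\trees$.
\end{theorem}
\begin{proof}
The search is finite, so some branch ends in a sequent to which no rule
applies. This leaf is saturated and has no modal formula in its succedent. Let
$t_n,\ldots,t_1$ be the saturated sequents of the branch, listed from the root
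to the leaf; then $n\leq m+1$ by Thm.~\ref{thm:term}. Each $t_j$ with $j<n$ is
an $E$-child of $t_{j+1}$, where $E$ holds all modal formulae of the succedent
of $t_{j+1}$. So $\{t_1,\ldots,t_n\}$ is open. By Lem.~\ref{lem:growth} the
$t_j$ are distinct, and in the model of Lem.~\ref{lem:model} we have $t_iRt_j$
iff $i>j$. This model is linear. Its root $t_n$ refutes the sequent $t_n$, and
hence refutes $s_0$, which reduces to $t_n$.

For $\trees$, rename $t_j$ as $j$ and make all atoms false at $n+1,n+2,\ldots$.
Truth at $n$ refers only to the worlds $1,\ldots,n$, so $n$ still refutes
$s_0$. \qed
\end{proof}

For example, the search for a proof of $p\lor(p\to\bot)$ has a failed branch
with saturated sequents $t_2=({}\seq p,\ p\iimp\bot)$ and
$t_1=(p\iimp\bot,\ p\seq\bot)$. Their antecedents tell us to make $p$ true at
$1$ and false at $2$.

\begin{corollary}\label{cor:main}
The following are equivalent:
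\begin{enumerate}
\item every maximal backward search from $s_0$ in $\SKML$ produces a proof;
\item $s_0$ is provable in $\SKML$;
\item $s_0$ is $\KML$-valid;
\item $s_0$ is valid in $\trees$;
\item $s_0$ is valid in all $\KML$-models with at most $m+1$ worlds.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly 1 implies 2, and 2 implies 3 by Thm.~\ref{thm:sound}. Statements 4 and
5 are special cases of 3, and each implies 1 by Thm.~\ref{thm:complete}. \qed
\end{proof}

So proof search decides $\KML$ without backtracking, and $\KML$ has the finite
model property. Cut is admissible, since it preserves validity. Every rule of
$\SKML$ is invertible: if its conclusion is valid then a search beginning with
that rule produces a proof, so its premises are valid. The bound $m+1$ is at
most the bound $l+1$ of~\cite{CG}, where $l$ is the length of the formula, and
it is attained by $\later^m\bot$.

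\subsection{Complexity}

\begin{corollary}
Deciding $\KML$-validity is coNP-complete.
\end{corollary}
\begin{proof}
By Cor.~\ref{cor:main}, a formula is invalid iff it fails somewhere in a chain
of at most $m+1$ worlds. We can guess such a chain with a persistent valuation
of the atoms of the formula, and evaluate every subformula at every world in
polynomial time.

For hardness we reduce from classical validity, which is
coNP-complete~\cite{Cook}, by the usual double negation. Let $\varphi$ contain
neither $\later$ nor $\iimp$. Every world reaches, by $R^=$, a world without
successors, where $\to$ is classical. So if $\varphi$ is a tautology then
$\varphi\to\bot$ is true nowhere, and $(\varphi\to\bot)\to\bot$ is valid. If
$\varphi$ is not a tautology then a one-world model refutes
$(\varphi\to\bot)\to\bot$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof Search for $\KM$}

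In $\SKM$ a saturated sequent may be the conclusion of several rules, so
search must backtrack. It succeeds at an axiom. At any other unsaturated
sequent it applies an arbitrary static rule, and succeeds iff it succeeds at
every premise. At a saturated sequent it tries $\step_{\{d\}}$ for each modal
$d$ in the succedent, and succeeds iff it succeeds at the premise of one of
them. All the lemmas we need are already proved.

\begin{theorem}
This search terminates. If it succeeds then $s_0$ is provable in $\SKM$ and is
$\KM$-valid. If it fails then $s_0$ is refuted in a finite $\KM$-model.
\end{theorem}
\begin{proof}
The tree of all attempts is finitely branching, so it is finite by
Thm.~\ref{thm:term}. Success yields a proof, and hence validity by
Thm.~\ref{thm:sound}. Suppose the search fails, and let $W$ be the set of
saturated sequents at which it failed. By following failed premises of static
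rules, we see that any sequent at which it failed reduces to a member of $W$.
This applies to the premise of every rule $\step_{\{d\}}$ with conclusion in
$W$, so $W$ is open. It also applies to $s_0$, which thus reduces to some
$t\in W$. By Lem.~\ref{lem:model} the world $t$ refutes the sequent $t$, and
hence refutes $s_0$. \qed
\end{proof}

\begin{corollary}
A sequent is provable in $\SKM$ iff it is $\KM$-valid. The logic $\KM$ is
decidable and has the finite model property.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}

The closest work is that of Clouston and Gor\'e~\cite{CG}, to whom the
calculi, the theorems and the splitting \eqref{eq:split} are due. Their
multi-premise rule has an ancestor in Sonobe's calculus for Dummett's
logic~\cite{Sonobe}. Our soundness proof is a variant of their `last refuter'
argument, and our hardness reduction is theirs. The underlying cause of
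termination, that a modal formula which has crossed to the antecedent stays
there, is also theirs, and is familiar from G\"odel-L\"ob
logic~\cite{SV}. We differ in obtaining it from the truth tables, and in using
it to order the worlds of the countermodel as well. Iterating their
invertibility construction down a failed branch would build the same chain
that we define in one step.

Reading a failed search as a model is a classical method. See
Gor\'e~\cite{Gore} for modal tableaux, Sambin and Valentini~\cite{SV} for
G\"odel-L\"ob logic, and Pinto and Dyckhoff~\cite{PD} for intuitionistic
logic. Our open sets are Hintikka structures in this tradition.
Fiorino~\cite{Fiorino} extracts countermodels for Dummett's logic from failed
branches by repeatedly adding a root, and also introduces a Boolean-style
satisfaction relation on sets of signed formulae. Treating boxed formulae as
propositional letters is standard in classical modal logic, for example in the
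decision procedures of Giunchiglia and Sebastiani~\cite{GS}. The point here is
that \eqref{eq:split} makes this device available for intuitionistic
implication, and that it then does the work of the termination argument too.

Litak~\cite[Thm.~50]{Litak} identifies the Hilbert system for the logic of
$\trees$ as $\KM$ with Dummett's axiom. That result does not concern cut-free
provability or proof search. Terminating calculi have since been given for
intuitionistic G\"odel-L\"ob logic by van der Giessen and Iemhoff~\cite{GI},
for strong L\"ob logic by Shillito et al~\cite{SGGI}, and for $\KM$, with
countermodel extraction, by Ferrari et al~\cite{FFG}. These are different
calculi, for logics without linearity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have seen that the static rules of $\SKML$ are classical rules over a
larger alphabet of letters, and that termination and completeness both follow
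from this. The cases of $\KML$ and $\KM$ part at only two places. In the
soundness proof, linearity lets a single successor falsify all of $E^\circ$.
In the completeness proof, a rule that treats all modal formulae of the
succedent at once lets the open set be a single branch, which is why the
countermodel is a short chain and why search need not backtrack.

The argument depends on \eqref{eq:split}, that is, on the intuitionistic order
being the reflexive closure of the modal relation. It does not apply as it
stands to weaker logics of later, such as strong L\"ob logic, in which the two
relations are less tightly linked.

\end{document}
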